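\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}

\title{The order of two cascades: existence and microscopic origin of type IIB backgrounds with source profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the baryonic branch of the Klebanov-Strassler system deformed by smeared sources. The general $SU(2)\times SU(2)$-invariant source has two radial profiles, one more than in earlier work. We prove that there is exactly one regular background for each value of the baryonic parameter. This holds for all bounded brane profiles that are regular at the tip, and for the decaying profile studied numerically by Conde, Gaillard, N\'u\~nez, Piai and Ramallo. We then settle the problem they left open, namely which profiles come from kappa-symmetric branes. The profile of D5 charge can never decrease, which excludes theirs. Conversely, every bounded continuous non-decreasing profile is a uniform limit of profiles of explicit ensembles of holomorphic curves. These ensembles give smooth backgrounds with a duality cascade, a Higgsing cascade and a complete microscopic description. Finally, with no symmetry assumption, we show that at finite baryonic parameter the Higgsing cascade cannot end in the UV.
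\end{abstract}

\tableofcontents

\section{Introduction}

In gauge-string duality~\cite{Maldacena} the five-form flux measures the rank of the gauge group, and the radial coordinate measures energy. A flux that varies with the radius therefore describes a flow along which the rank changes. Two mechanisms for this are known on the conifold. One is the cascade of Seiberg dualities of Klebanov and Strassler (KS)~\cite{KS}, where the D3 charge is carried by three-form fluxes. The other is a cascade of Higgsings, where it is carried by branes~\cite{Aharony}.

The KS background belongs to a one-parameter family, dual to the baryonic branch of the gauge theory~\cite{BGMPZ,DKS}. This family is obtained by a `rotation'~\cite{MM} from backgrounds of wrapped D5-branes, which are governed by a single master equation~\cite{CNP,HNP}. Its parameter $c_+$ is inversely proportional to the baryonic VEV, and KS is the limit $c_+\to\infty$. The existence of the family was proved only recently, by Podest\`a and Raffero~\cite{PR} and by Foscolo and Garcia-Fernandez~\cite{FGF}. Their theorems do not include smeared sources.

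Smeared D5-branes were added to the baryonic branch in~\cite{GMNP}. They carry induced D3 charge, and the background shows both cascades, but it is singular in the IR. In the wrapped-brane system such singularities are removed by giving the sources a radial profile $S(\rho)$~\cite{CGR,BPR}. The profiles of those papers come from one special family of embeddings, and some other embeddings do not fit their ansatz~\cite{CGR}.

The work closest to ours is that of Conde, Gaillard, N\'u\~nez, Piai and Ramallo~\cite{tale,letter}. They combined these ingredients with the profile
\begin{equation}\label{bump}
S(\rho)=\tanh^4(2\rho)\,e^{-4\rho/3},
\end{equation}
whose decay stops the Higgsing at high energies and restores the KS asymptotics. At $c_+=\infty$ their solution is exact and has only D3 sources. Their main new backgrounds have finite $c_+$, and two questions about these remained open. They were known only through series and numerical interpolation. Moreover, (\ref{bump}) was not derived from a distribution of branes, although the positivity of the energy density suggested that it could be. Later studies~\cite{Wilson,EE} used such profiles under the same assumption.

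\subsection{General idea of this paper}

We answer both questions, within a larger class of backgrounds. All the backgrounds share the complex structure of the deformed conifold. Supersymmetric D5-branes wrap holomorphic curves, so the allowed sources can be found before solving for the metric. We obtain four results.
\begin{enumerate}
\item For a general class of invariant sources, described by two profiles, there is exactly one regular background for every $c_+>0$, with explicit bounds. This extends the asymptotically conical solutions of~\cite{PR,FGF} to the case with sources. It also proves that the solutions of~\cite{tale,letter} exist in supergravity.
\item If the source is made of supersymmetric D-branes of any dimension, its profile is non-decreasing. Hence (\ref{bump}) has no such origin at finite $c_+$.
\item Monotonicity is the only restriction on the profile, up to uniform limits. We construct the branes explicitly.
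\item At finite $c_+$, any such source makes the D3 charge grow at least as $e^{4\rho/3}$, whether or not it is symmetric. KS asymptotics then force the sources to vanish.
\end{enumerate}

Section~\ref{system} presents the system, and Section~\ref{solving} solves it. Section~\ref{micro} deals with the microscopic problem. Section~\ref{order} draws the consequences for the two cascades, and Section~\ref{concl} concludes. Two appendices contain the exterior calculus and the analysis of the differential equation.

\section{Presentation of the supersymmetric system}\label{system}

We set $\alpha'=g_s=1$ and $d^c=i(\bar\partial-\partial)$. The deformed conifold is $X=SL(2,\mathbb C)$, with its invariant holomorphic three-form $\Omega$. The radial coordinate is defined by $\tr ZZ^\dagger=2\cosh2\rho$. We write $\Sigma_\rho$ for its level sets and $X_\rho$ for the regions they bound. A prime denotes $d/d\rho$, and
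\begin{equation}
\mu=\sinh^22\rho,\qquad \xi=3\int_0^\rho\mu=\tfrac38(\sinh4\rho-4\rho).
\end{equation}

\subsection{The backgrounds and the rotation}

Let $J$ be the two-form of a Hermitian metric $ds_6^2$ on $X$, and let the dilaton $\Phi$ satisfy
\begin{equation}\label{bps}
e^{4\Phi}J^3=\text{const}\cdot i\,\Omega\wedge\bar\Omega,\qquad d(e^{2\Phi}J\wedge J)=0.
\end{equation}
Choose a constant $\kappa>0$ such that $\hat h=1-\kappa^2e^{2\Phi}>0$. We use the following result of~\cite{GMNP}, which relies on~\cite{KT}. The string-frame configuration
\begin{equation}\label{rot}
\begin{gathered}
ds^2=e^{\Phi}\big(\hat h^{-1/2}dx_{1,3}^2+\hat h^{1/2}ds_6^2\big),\qquad B_2=\kappa e^{2\Phi}J,\\
F_1=0,\qquad F_3=-d^cJ,\qquad F_5=(1+*)\,B_2\wedge F_3
\end{gathered}
\end{equation}
preserves four supercharges. It solves the equations of type IIB supergravity coupled to a source action in calibrated form, with smearing form $\Xi$:
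\begin{equation}\label{bianchi}
dF_3=\Xi,\qquad dF_5=H_3\wedge F_3+B_2\wedge\Xi .
\end{equation}
This result holds whether or not $\Xi$ is a sum over actual branes.

\subsection{The most general invariant sources}

The $(1,1)$-forms invariant under $SU(2)\times SU(2)$ are spanned by three non-negative forms of rank one, $\nu_0$ and $\nu_\pm$. They are constructed in Appendix~\ref{forms}. With $\eta=d^c\rho$, $\alpha=\nu_++\nu_-$ and $\beta=\nu_+-\nu_-$, they obey
\begin{equation}\label{ids}
\begin{gathered}
\nu_0=d\rho\wedge\eta,\qquad d\eta=\alpha,\qquad d(\nu_0\beta)=0,\qquad
dd^c(f\beta)=\Big(f''-\frac{8f}{\mu}\Big)\nu_0\beta,\\
i\,\Omega\wedge\bar\Omega\propto\mu\,\nu_0\nu_+\nu_-,\qquad
\int_{\Sigma_\rho}\eta\,\nu_+\nu_-=8\pi^3,
\end{gathered}
\end{equation}
for any $f(\rho)$. Products of forms are wedge products.

The general invariant Hermitian form is
\begin{equation}\label{J}
2J=Y\nu_0+(P+Q)\nu_++(P-Q)\nu_-=d(P\eta)+s\,\nu_0+Q\beta,\qquad s\equiv Y-P',
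\end{equation}
with $Y>0$ and $P>|Q|$. The same three functions appear in~\cite{PR}, where $dd^cJ$ is set to zero. We keep it. The form $d(P\eta)$ is closed and of type $(1,1)$, and $d^c(s\nu_0)=-s\,\eta\alpha$. Therefore
\begin{equation}\label{Xi}
\Xi=s\,\nu_+\nu_-+\frac{s'+t}{2}\,\nu_0\nu_++\frac{s'-t}{2}\,\nu_0\nu_-,\qquad
t\equiv\frac{8Q}{\mu}-Q''.
\end{equation}
The source thus depends on two functions. We call $s$ the \emph{profile of D5 charge}. The function $t$ measures how the branes are shared between the two angular directions $\nu_\pm$. It is convenient to trade it for a second profile $\sigma$:
\begin{equation}\label{Q}
Q=\coth2\rho\int_0^\rho dy\,\big(2N_c-\sigma(y)\big)\tanh^22y,\qquad t=\sigma'\tanh2\rho .
\end{equation}
For $\sigma=0$ this gives the sourceless function $Q_0=N_c(2\rho\coth2\rho-1)$.

Let $D=P^2-Q^2$. By (\ref{ids}), the conditions (\ref{bps}) become
\begin{equation}
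e^{4\Phi}\propto\frac{\mu}{YD},\qquad (e^{2\Phi}D)'=2e^{2\Phi}YP .
\end{equation}
In terms of $W=\mu D/Y\propto(e^{2\Phi}D)^2$ they read
\begin{equation}\label{first}
W'=4\mu P,\qquad P'=\frac{\mu\,(P^2-Q^2)}{W}-s,\qquad e^{-2\Phi}\propto\frac{D}{\sqrt W}.
\end{equation}

\subsection{Connecting to the one-profile ansatz}

Eliminating $W$ gives a master equation of the familiar form,
\begin{equation}\label{master}
P''+s'+(P'+s)\Big(\frac{P'-Q'+2s}{P+Q}+\frac{P'+Q'+2s}{P-Q}-4\coth2\rho\Big)=0 .
\end{equation}
The ansatz of~\cite{CGR,tale} is the special case
\begin{equation}\label{old}
\sigma=s=N_fS .
\end{equation}
The group average of any holomorphic curve is a closed invariant $(2,2)$-current, so it has the form (\ref{Xi}). The embeddings that do not fit (\ref{old}) are therefore included here.

\section{Solving the master equation}\label{solving}

We assume that $N_c>0$, and that $s$ and $\sigma$ are smooth and bounded on $[0,\infty)$ and are $O(\rho^2)$ at the origin. We consider two classes:
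\begin{itemize}
\item[(a)] $s'\ge|t|$. Section~\ref{micro} shows that all brane sources satisfy this.
\item[(b)] $\sigma=s$ and $0\le s\le2N_c$, with no monotonicity assumption.
\end{itemize}
The profile (\ref{bump}) has its maximum at $\sinh4\rho=12$, where
\[
S=\Big(\frac{\sqrt{145}-1}{12}\Big)^4\big(12+\sqrt{145}\big)^{-1/3}<\frac14 .
\]
It is thus in class (b) for $N_f\le8N_c$. This covers the values $N_f=N_c$ and $N_f=2N_c$ studied in~\cite{tale,letter}.

We call a solution \emph{regular} if $Y>0$ and $P>|Q|$ for all $\rho>0$, and if $P/\rho$ and $Y$ tend to the same constant $h_1>0$ at the origin.

\subsection{A useful change of variables}

Define $V=W^{3/4}$ and $z=PW^{-1/4}$, so that $P=zV^{1/3}$. The system (\ref{first}) becomes
\begin{equation}\label{Vz}
V'=3\mu z,\qquad z'=-G(\rho,V),\qquad G(\rho,V)=\frac{\mu Q^2}{V^{5/3}}+\frac{s}{V^{1/3}} .
\end{equation}
The poles of (\ref{master}) at $P=\pm Q$ have disappeared, and $G$ is non-negative and non-increasing in $V$. With $\xi$ as the independent variable, this is an Emden-Fowler equation with negative exponents, of the type studied in~\cite{Taliaferro}. It can be treated without an explicit comparison solution, which is the tool used in~\cite{FGF}.

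A regular solution has $V(0)=0$ and $h_1=4^{1/3}z(0)^{4/3}$. The function $z$ is positive and non-increasing, so it has a limit $\ell\ge0$. Then $V/\xi\to\ell$ as well, and
\begin{equation}
Pe^{-4\rho/3}\to c_+=(3/16)^{1/3}\,\ell^{4/3}.
\end{equation}
We can therefore prescribe $c_+$ by solving
\begin{equation}\label{integral}
z(\rho)=\ell+\int_\rho^\infty dy\,G\big(y,V(y)\big),\qquad V(\rho)=3\int_0^\rho\mu z .
\end{equation}
Appendix~\ref{analysis} proves that for each $\ell>0$ this has exactly one solution, and that $z$ and $V$ increase with $\ell$. The solution obeys
\begin{equation}\label{delta}
\ell\le z,\ \frac V\xi\le\ell(1+\delta),\qquad
\delta=\ell^{-8/3}\!\int_0^\infty\!\frac{\mu Q^2}{\xi^{5/3}}\,d\rho+\ell^{-4/3}\!\int_0^\infty\!\frac{s}{\xi^{1/3}}\,d\rho .
\end{equation}
Both integrands are $O(\rho)$ at the origin and decay exponentially, so $\delta$ is finite.

\subsection{Positivity of the metric and of the warp factor}

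It remains to show that $P>|Q|$ and $\hat h>0$. The first step is the inequality
\begin{equation}\label{key}
s|Q|+QQ'\ge0 .
\end{equation}
In class (a), take a maximal interval on which $\varepsilon Q>0$, with $\varepsilon=\pm1$. At its left end $Q=0$ and $\varepsilon Q'+s\ge0$. Inside it,
\[
(\varepsilon Q'+s)'=8|Q|/\mu+s'-\varepsilon t\ge0 ,
\]
which gives (\ref{key}). In class (b), eq.~(\ref{Q}) gives $0\le Q\le Q_0$, and hence
\begin{equation}\label{classb}
Q'+s=2N_c\tanh2\rho-\frac{4Q}{\sinh4\rho}+s(1-\tanh2\rho)\ge Q_0'>0 .
\end{equation}
This again gives (\ref{key}).

Now consider $E=D/\sqrt W=z^2-Q^2V^{-2/3}$, which is proportional to $e^{-2\Phi}$. From (\ref{Vz}) and $Q=O(\rho)$,
\begin{equation}\label{E}
E'=-2\,(Ps+QQ')\,V^{-2/3},\qquad E(\infty)=\ell^2 .
\end{equation}
Suppose $E$ had a zero, and let $\rho_1$ be the largest one. For $\rho>\rho_1$ we would have $P>|Q|$, hence $E'\le0$ by (\ref{key}), hence $E(\rho_1)\ge\ell^2$. This is a contradiction. So $P>|Q|$ for all $\rho>0$, $E\ge\ell^2$, and $Y=\mu EV^{-2/3}>0$.

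In fact $E>\ell^2$. Equality at some $\rho_1$ would force $s=QQ'=0$ beyond it. But there $Q'>0$, in class (a) because $s\equiv0$ implies $Q=Q_0$, and in class (b) by (\ref{classb}). The choice $\kappa=e^{-\Phi(\infty)}$, made from now on, therefore gives $\hat h=1-\ell^2/E>0$.

Conversely, a regular solution whose dilaton is bounded above has $z^2\ge E\ge\text{const}>0$, and so $\ell>0$. The rotation requires such a bound, so we have missed no background. At infinity $Y\sim\frac43c_+e^{4\rho/3}$, and the metric is complete. The origin is examined in Appendix~\ref{analysis}. We summarize.

\medskip\noindent\textbf{Result 1.} \emph{For profiles in class (a) or (b) and every $c_+>0$, the master equation has exactly one regular solution with $P\sim c_+e^{4\rho/3}$. These are all the regular solutions with dilaton bounded above. The function $P$ increases with $c_+$, and
\begin{equation}\label{bounds}
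1\le\frac{P}{c_+\,[2(\sinh4\rho-4\rho)]^{1/3}}\le(1+\delta)^{4/3},\qquad
0<\hat h\le1-\frac1{(1+\delta)^2}.
\end{equation}
The metric $ds_6^2$ is complete. The metric and the dilaton are $C^2$ on $X$, and they are $C^\infty$ if $s$ and $\sigma$ extend to smooth even functions of $\rho$.}

\subsection{Large-$\rho$ behavior}

Integrating (\ref{E}) gives the exact expression
\begin{equation}
\hat h=\frac2E\int_\rho^\infty dy\,z^2\,\frac{Ps+QQ'}{P^2}.
\end{equation}
If $s\to N_f>0$, the source term dominates and
\begin{equation}\label{hUV}
\hat h\sim\frac{3N_f}{2c_+}\,e^{-4\rho/3}.
\end{equation}
For the profile (\ref{bump}), the functions $z$, $V/\xi$ and $E$ differ from their limits by $O(\rho^2e^{-8\rho/3})$. With $S_\infty=\int_0^\infty S\tanh^22\rho\,d\rho$,
\[
Ps+QQ'=c_+N_f+2N_c\big[N_c(2\rho-1)-N_fS_\infty\big]+o(1).
\]
It follows that
\begin{equation}
\hat h=\frac{3e^{-8\rho/3}}{8c_+^2}\Big[N_c^2(8\rho-1)+2c_+N_f-4N_cN_fS_\infty+o(1)\Big].
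\end{equation}
This is the leading term of the series in~\cite{tale}, now derived for a global solution.

\section{Which profiles are made of branes}\label{micro}

\subsection{A necessary condition}\label{necessary}

In this subsection no symmetry is assumed. Define
\[
\cos\vartheta=\kappa e^\Phi,\qquad \sin\vartheta=\hat h^{1/2}>0,\qquad \hat J=e^\Phi\hat h^{1/2}J,
\]
so that $B_2=\cot\vartheta\,\hat J$. We use the calibration conditions of~\cite{MS}, specialized to (\ref{rot}). A space-filling brane with an abelian gauge field is kappa-symmetric if and only if it wraps a complex submanifold $C$, its gauge-invariant field strength $\mathcal F$ has type $(1,1)$, and
\begin{equation}\label{calib}
\epsilon\,e^{-i\vartheta}\,(\mathcal F+i\hat J)^p\big|_C\ \text{ is a positive volume form}.
\end{equation}
Here $p=\dim_{\mathbb C}C$, and $\epsilon=\pm1$ is the orientation of the brane relative to the complex one.

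For $p=0$ there is no solution, so isolated D3-branes are not supersymmetric. For $p=1$ the solutions are the holomorphic curves with $\epsilon=1$ and $\mathcal F=B_2|_C$. These are the D5-branes of~\cite{GMNP}. We also allow $p=2,3$, because fluxes on D7- and D9-branes can induce D5 charge of either sign.

A collection of such branes, with positive weights $w_i$, sources the RR fields through the polyform
\[
j=j_0+j_2+j_4+j_6=\sum_iw_i\,\epsilon_i\,[C_i]\wedge e^{\mathcal F_i},
\]
where $[C]$ is the current of integration on $C$. A single D5-brane has $w=4\pi^2$. The sum may be an integral over a family. Since $F_1=0$, the Bianchi identities require
\begin{equation}\label{j}
j_0=j_2=0,\qquad j_4=\Xi .
\end{equation}

Let $\psi$ be a non-negative $(1,1)$-form. At a point of $C$, diagonalize
\[
\hat J|_C=\sum_ae_a,\qquad \mathcal F=\sum_a\cot\theta_a\,e_a,\qquad 0<\theta_a<\pi ,
\]
and let $\psi_a\ge0$ be the diagonal entries of $\psi|_C$. Then $\mathcal F+i\hat J=\sum_ae^{i\theta_a}e_a/\sin\theta_a$, and (\ref{calib}) says that $\epsilon\,e^{i\sum\theta_a}=e^{i\vartheta}$. Therefore
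\begin{equation}
\operatorname{Im}\Big[\epsilon\,e^{-i\vartheta}\,\psi\wedge\frac{(\mathcal F+i\hat J)^{p-1}}{(p-1)!}\Big]
=-\frac{\sum_a\psi_a\sin^2\theta_a}{\prod_a\sin\theta_a}\;\mathrm{vol}_C\le0 .
\end{equation}
Pointwise inequalities of this kind are familiar from the deformed Hermitian-Yang-Mills equation~\cite{CJY}. Summing over the branes gives
\begin{equation}
\psi\wedge\operatorname{Im}\Big[e^{-i\vartheta}\big(j_4+i\hat J\wedge j_2-\tfrac12\hat J^2j_0\big)\Big]\le0 .
\end{equation}
By (\ref{j}), the left side equals $-\sin\vartheta\,\psi\wedge\Xi$. Hence
\begin{equation}\label{positive}
\psi\wedge\Xi\ge0\qquad\text{for every }\psi\ge0 .
\end{equation}
The choice $\psi=\hat J$ shows in addition that $\Xi\ne0$ whenever branes are present.

For a general source we define the profile of D5 charge by
\begin{equation}\label{sdef}
s(\rho)=\frac1{8\pi^3}\int_{\Sigma_\rho}\eta\wedge\Xi ,
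\end{equation}
which agrees with (\ref{Xi}) in the invariant case. Let $J_0=d(\xi^{1/3}\eta)$ be the Calabi-Yau K\"ahler form of $X$. Since $\Xi$ is closed, Stokes' theorem gives
\begin{equation}\label{stokes}
8\pi^3\xi^{1/3}s(\rho)=\int_{X_\rho}J_0\wedge\Xi,\qquad
8\pi^3\big(s(\rho_2)-s(\rho_1)\big)=\int_{X_{\rho_2}\setminus X_{\rho_1}}\alpha\wedge\Xi .
\end{equation}
Both integrals are non-negative by (\ref{positive}). This is Lelong's monotonicity argument~\cite{Demailly}, applied to the function $\rho$. For invariant sources we can also take $\psi=\nu_\mp$ in (\ref{positive}), which gives $s'\pm t\ge0$. All these inequalities survive weak limits.

\medskip\noindent\textbf{Result 2.} \emph{Suppose the source of a background (\ref{rot}) is a superposition of kappa-symmetric D-branes, of any dimensions and orientations and with any abelian worldvolume fluxes, or a weak limit of such superpositions. Then $s$ is non-negative and non-decreasing. If the source is invariant, then $s'\ge|t|$.}

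\medskip
The profile (\ref{bump}) decreases for $\sinh4\rho>12$. The finite-$c_+$ backgrounds of~\cite{tale,letter} therefore exist as solutions of the field equations, but no such branes produce their source. The same holds for every non-zero profile that vanishes at infinity.

The conclusion can be checked against the stress tensor in Appendix C of~\cite{tale}. There $T^{\rm sources}_{\theta\theta}$ is a negative multiple of $S'$. Where $S$ decreases it is a positive pressure, whereas static branes exert only tension. The energy density tested in that paper is proportional to $J\wedge\Xi$, which is only one combination of the three components in (\ref{Xi}).

\subsection{Building a monotonic profile}\label{build}

For the converse we need many curves whose average can be computed. We use zero sets of random polynomials, following a standard method of complex geometry~\cite{SZ}.

Let $\pi_k$ be the irreducible representation of $SL(2,\mathbb C)$ of dimension $k+1\ge2$, taken to be unitary on $SU(2)$. For $m>0$ consider
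\begin{equation}\label{random}
f(Z)=\sqrt m\,g+\tr\big(M\pi_k(Z)\big),
\end{equation}
where $g$ and the entries of the matrix $M$ are independent standard complex Gaussians. At each point $f(Z)$ is Gaussian, with variance $m+\chi_k(\rho)$, where
\[
\chi_k(\rho)=\tr\pi_k(ZZ^\dagger)=\sum_{n=0}^ke^{2(k-2n)\rho}.
\]
Up to a constant, the mean of $\log|f|$ is therefore $\phi=\frac12\log(m+\chi_k)$. The Poincar\'e-Lelong formula~\cite{Demailly} states that $[f=0]=\frac1{2\pi}dd^c\log|f|$. So the mean of $[f=0]$ is $\frac1{2\pi}dd^c\phi$.

Take two independent copies $f_1,f_2$ of (\ref{random}). By Bertini's theorem, $C=\{f_1=f_2=0\}$ is almost surely a smooth curve. A D5-brane on it satisfies (\ref{calib}) in every background (\ref{rot}), including the backreacted one. We average first over $f_2$, applying the argument above on the surface $f_1=0$, and then over $f_1$:
\begin{equation}
4\pi^2\,\big\langle[C]\big\rangle=(dd^c\phi)^2=(\phi''\nu_0+\phi'\alpha)^2
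=2\phi'^2\,\nu_+\nu_-+(\phi'^2)'\,\nu_0\alpha .
\end{equation}
By (\ref{Xi}), each brane contributes $s=2\phi'^2$ and $t=0$. Smearing $N_f/2k^2$ branes over this ensemble gives exactly
\begin{equation}\label{Theta}
s=N_f\,\Theta_{k,m},\qquad \sigma=0,\qquad
\Theta_{k,m}=\Big(\frac{\chi_k'}{2k\,(m+\chi_k)}\Big)^2 .
\end{equation}
The function $\Theta_{k,m}$ is smooth and even. Since $\phi$ is the logarithm of a sum of exponentials, it is convex, and $\Theta_{k,m}$ increases from $0$ to $1$. These sources lie outside the ansatz (\ref{old}).

Now set $m=\chi_k(\rho_0)$ and let $k\to\infty$ at fixed $\rho>0$. The ratio $\chi_k'/2k\chi_k$ tends to $1$. The ratio $\chi_k(\rho_0)/\chi_k(\rho)$ tends to $0$ if $\rho>\rho_0$, and to $\infty$ if $\rho<\rho_0$. Thus (\ref{Theta}) tends to a step at $\rho_0$.

Let $s$ be any bounded, continuous, non-decreasing function with $s(0)=0$. We superpose the steps with the positive measure $ds$:
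\begin{equation}
s_k(\rho)=\int_0^\infty\Theta_{k,\chi_k(\rho_0)}(\rho)\,ds(\rho_0).
\end{equation}
Each $s_k$ is smooth and even, because the $\rho$-derivatives of the integrand are locally bounded, uniformly in $\rho_0$. By dominated convergence, $s_k\to s$ pointwise on $[0,\infty]$. The convergence is uniform, since the functions are monotonic and the limit is continuous. Finally, the pair $(s_k,\sigma=0)$ is in class (a), so Result 1 applies to it.

\medskip\noindent\textbf{Result 3.} \emph{A bounded continuous function with $s(0)=0$ is a uniform limit of profiles of kappa-symmetric branes if and only if it is non-decreasing. The approximating profiles can be taken to be the $s_k$. For each of them and each $c_+>0$ there is a smooth background whose source is exactly the corresponding ensemble of D5-branes.}

\section{The order of the cascades}\label{order}

\subsection{Backgrounds with two cascades}

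The second equation in (\ref{bps}) implies $B_2\wedge F_3=\kappa e^{2\Phi}d^c\Phi\wedge J^2$. In the invariant case, (\ref{E}) gives $\Phi'=(Ps+QQ')/D$. The five-form flux is then
\begin{equation}\label{charge}
\mathcal N(\rho)\equiv\int_{\Sigma_\rho}F_5=4\pi^3\kappa\,e^{2\Phi}\,(QQ'+Ps).
\end{equation}
In the interpretation of~\cite{Aharony,GMNP,tale}, the first term describes the cascade of Seiberg dualities and the second the cascade of Higgsings. For the sources of Section~\ref{build} we have $Q=Q_0$, so $QQ'$ is exactly the KS function.

The simplest example is $k=1$, where the branes wrap conics:
\begin{equation}
s=N_f\Big(\frac{2\sinh2\rho}{m+2\cosh2\rho}\Big)^2,\qquad Q=Q_0 .
\end{equation}
By Results 1 and 3 the background exists and is smooth for all positive $N_c$, $N_f$, $m$ and $c_+$. It has three regimes.
\begin{itemize}
\item At $\rho=0$ the space ends smoothly. The string tension there is proportional to $e^\Phi\hat h^{-1/2}$, which is finite and non-zero.
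\item On any fixed interval $[\rho_1,\rho_2]$ with $\rho_1>0$, the bounds (\ref{bounds}) give $Ps/QQ'=O(m^{-2})$ at large $m$. The duality cascade can thus be made as long as we wish.
\item At large $\rho$ the term $Ps\sim c_+N_fe^{4\rho/3}$ takes over, and the warp factor is (\ref{hUV}). This is the Higgsing cascade.
\end{itemize}
Here the Higgsing cascade lies above the duality cascade, which is the opposite of the order proposed in~\cite{tale}. We now show that this cannot be avoided.

\subsection{The theory at high energies}

Consider any background (\ref{rot}) with $C^2$ fields $J$ and $\Phi$, with no symmetry. Assume that $e^{2\Phi}J\ge c\,J_0$ for some constant $c>0$. This holds whenever the dilaton tends to a constant and $ds_6^2$ is asymptotic to the conifold, as KS asymptotics require.

The fluxes contribute non-negative D3 charge. Indeed, (\ref{bps}) gives $dJ=-d\Phi\wedge J+\Pi+\bar\Pi$, with $\Pi$ a primitive $(2,1)$-form. Hence
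\begin{equation}
H_3\wedge F_3=\kappa e^{2\Phi}\big(d\Phi\wedge d^c\Phi\wedge J^2-2i\,\Pi\wedge\bar\Pi\big)\ge0 ,
\end{equation}
by the Hodge-Riemann relations. Integrating (\ref{bianchi}) over $X_\rho$, and using (\ref{positive}) and (\ref{stokes}), we find
\begin{equation}\label{growth}
\mathcal N(\rho)\ \ge\ \kappa\int_{X_\rho}e^{2\Phi}J\wedge\Xi\ \ge\ 8\pi^3\kappa\,c\,\xi^{1/3}s(\rho).
\end{equation}
If any branes are present, (\ref{stokes}) shows that $s(\rho_1)>0$ for some $\rho_1$, and that $s(\rho)\ge s(\rho_1)$ beyond it. In a background with KS asymptotics, on the other hand, $\mathcal N=O(\rho)$.

\medskip\noindent\textbf{Result 4.} \emph{In a background as above, any non-zero source of the kind described in Result 2 forces $\mathcal N(\rho)\ge\text{const}\cdot e^{4\rho/3}$ at large $\rho$, with a positive constant. Such a background has KS asymptotics only if it has no sources.}

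\medskip
The exponent is optimal, since the backgrounds of the previous subsection attain it.

\subsection{Field theory comments}

Result 4 agrees with the moduli space found in~\cite{DKS}. There, vacua with mobile D3-branes lie on mesonic branches, and a probe D3-brane on the baryonic branch breaks supersymmetry. A KS-like background with finite $c_+$ and finitely many source D3-branes would have no place in that list. One might have hoped to obtain new vacua by dissolving the D3-branes in higher branes. Eq.~(\ref{growth}) shows that, in the absence of net D7 charge, this requires an infinite amount of D3 charge.

The exact solutions of~\cite{tale} at $c_+=\infty$ are unaffected. In that limit $\vartheta\to0$, the D5 charge disappears, and (\ref{calib}) admits $p=0$. The only condition is then that the number of enclosed D3-branes, proportional to $\xi^{1/3}S$, should not decrease. So within the present class, a Higgsing cascade of finite length is possible only at vanishing baryonic VEV.

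\section{Conclusions}\label{concl}

We have extended the baryonic branch to the general invariant source and proved existence and uniqueness of the backgrounds for every value of $c_+$. Up to uniform limits, the profiles of D5 charge that come from branes are exactly the non-decreasing ones. They give smooth backgrounds with two cascades, in which the Higgsing necessarily dominates the UV. The decaying profile of~\cite{tale} gives solutions of the field equations, but at finite $c_+$ it cannot be obtained from kappa-symmetric branes.

Some questions remain. We proved that $s'\ge|t|$ is necessary, but our construction of arbitrary monotonic profiles has $t=0$. We do not know whether every pair with $s'\ge|t|$ is a limit of holomorphic curves. In particular, we have not shown that every monotonic $S$ can be realized within the narrower ansatz (\ref{old}).

Results 2 and 4 concern branes with abelian worldvolume fields, in backgrounds with $F_1=0$ and no orientifolds. With net D7 charge, (\ref{j}) fails and $\Xi$ need not be positive. That is the natural setting in which to look for a finite Higgsing cascade at non-zero baryonic VEV. We have also not addressed the Goldstone mode discussed in~\cite{tale}.

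\appendix

\section{Technical aspects of the invariant forms}\label{forms}

Write $Z=L\,\mathrm{diag}(e^\rho,e^{-\rho})R^\dagger$ with $L,R\in SU(2)$, and set
\[
L^\dagger dL=\begin{pmatrix}ia_0&a\\-\bar a&-ia_0\end{pmatrix},\qquad
R^\dagger dR=\begin{pmatrix}ib_0&b\\-\bar b&-ib_0\end{pmatrix}.
\]
The entries of
\begin{equation}
L^\dagger dZ\,R=\begin{pmatrix}e^\rho\zeta_0&\zeta_+\\\zeta_-&-e^{-\rho}\zeta_0\end{pmatrix},\qquad
\begin{aligned}
\zeta_0&=d\rho+i(a_0-b_0),\\
\zeta_+&=e^{-\rho}a-e^\rho b,\\
\zeta_-&=e^{-\rho}\bar b-e^\rho\bar a,
\end{aligned}
\end{equation}
are $(1,0)$-forms. It follows that $\eta=a_0-b_0$ and $\Omega\propto\tr(Z^{-1}dZ)^3\propto\zeta_0\zeta_+\zeta_-$. The stabilizer of a generic point acts on $\zeta_0,\zeta_+,\zeta_-$ with three different weights. The invariant $(1,1)$-forms are therefore spanned by
\begin{equation}
\nu_0=\frac i2\,\zeta_0\bar\zeta_0,\qquad \nu_\pm=\frac{i\,\zeta_\pm\bar\zeta_\pm}{2\sinh2\rho}.
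\end{equation}

Define the real forms $v_1=ia\bar a$, $v_2=ib\bar b$, $w=i(a\bar b+b\bar a)$ and $\tilde w=a\bar b-b\bar a$. The Maurer-Cartan equations $da_0=-v_1$ and $da=-2ia_0a$, with their analogues for $b$, give
\begin{equation}
d\eta=v_2-v_1,\qquad dv_i=0,\qquad dw=2\eta\tilde w,\qquad d\tilde w=-2\eta w .
\end{equation}
Abbreviate $\mathsf s=\sinh2\rho$ and $\mathsf c=\cosh2\rho$. Expanding the definitions,
\begin{equation}
\alpha=v_2-v_1,\qquad \beta=\frac{\mathsf c\,(v_1+v_2)-w}{\mathsf s},\qquad
i\zeta_+\zeta_-=\mathsf s\,(\gamma-i\tilde w),\qquad \gamma\equiv\frac{\mathsf c\,w-v_1-v_2}{\mathsf s}.
\end{equation}
Thus $d\eta=\alpha$ and $\nu_+\nu_-=-v_1v_2$. The manifold $\Sigma_\rho$ is a circle bundle over $S^2\times S^2$, and $\eta$, $v_1$, $v_2$ each have period $2\pi$ in absolute value. This gives the integral in (\ref{ids}).

Differentiating,
\begin{equation}
d\beta=\frac2{\mathsf s}(d\rho\,\gamma-\eta\tilde w),\qquad
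d\gamma=\frac2{\mathsf s}(d\rho\,\beta+\mathsf c\,\eta\tilde w).
\end{equation}
Together with $\alpha\beta=0$, the first equation gives $d(\nu_0\beta)=0$. It also shows that $\partial\beta=\bar\zeta_0(\gamma-i\tilde w)/\mathsf s$, so that
\[
d^c\beta=2\operatorname{Im}\partial\beta=-\frac2{\mathsf s}(\eta\gamma+d\rho\,\tilde w).
\]
Using $\alpha\gamma=0$ and $\mathsf s\,w=\mathsf c\gamma+\beta$, we obtain
\begin{equation}
dd^c\beta=\frac{4\mathsf c}{\mathsf s^2}\nu_0\gamma-\frac4{\mathsf s^2}\nu_0\beta-\frac4{\mathsf s}\nu_0w=-\frac8\mu\,\nu_0\beta .
\end{equation}
In $dd^c(f\beta)$ the cross terms $df\wedge d^c\beta-d^cf\wedge d\beta$ cancel, and $dd^cf\wedge\beta=f''\nu_0\beta$. This completes the proof of (\ref{ids}).

The metric associated with (\ref{J}) is
\begin{equation}
ds_6^2=\frac Y2(d\rho^2+\eta^2)+(P\coth2\rho-Q)\Big|a-\frac{P\,b}{P\mathsf c-Q\mathsf s}\Big|^2+\frac{D\,|b|^2}{P\coth2\rho-Q}.
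\end{equation}
Here $4|a|^2$ and $4|b|^2$ are metrics of unit two-spheres. This is the metric of~\cite{CGR,tale}, with $e^{2k}=Y/2$ in their notation.

\section{Detailed analysis of the master equation}\label{analysis}

\subsection{Existence}

Fix $\ell>0$. Let $\mathcal K$ be the set of continuous functions on $[0,\infty]$ with $\ell\le z\le\ell(1+\delta)$. It is closed and convex in the supremum norm. Let $Tz$ denote the right side of the first equation in (\ref{integral}).

For $z\in\mathcal K$ we have $V\ge\ell\xi$, and so
\[
0\le G(\rho,V)\le G(\rho,\ell\xi),\qquad \int_0^\infty G(\rho,\ell\xi)\,d\rho=\ell\delta .
\]
Thus $T$ maps $\mathcal K$ into itself, and it is continuous by dominated convergence. Its image is equicontinuous on $[0,\infty]$, because $|(Tz)'|$ is bounded by a fixed integrable function. The Arzel\`a-Ascoli and Schauder theorems give a fixed point. The ratio $V/\xi$ is an average of $z$, so it obeys the same bounds, which proves (\ref{delta}).

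\subsection{Uniqueness and monotonicity}

Take two solutions of (\ref{Vz}) with $V_i(0)=0$ and limits $\ell_1,\ell_2\ge\ell_0>0$. Their differences $\Delta z=z_2-z_1$ and $\Delta V=V_2-V_1$ satisfy
\begin{equation}
\Delta V'=3\mu\,\Delta z,\qquad \Delta z'=q\,\Delta V,\qquad
0\le q\le\frac{5\,G(\rho,\ell_0\xi)}{3\,\ell_0\xi},
\end{equation}
by the mean value theorem. In particular $q\xi$ is integrable.

If $\Delta z(0)=0$, we use $|\Delta V|\le\xi\sup_{[0,\rho]}|\Delta z|$, and Gronwall's inequality gives $\Delta z\equiv0$. If $\Delta z(0)>0$, then $\Delta V$ stays positive as long as $\Delta z$ does, so $\Delta z$ never decreases. Then $z_2>z_1$ and $V_2>V_1$ for all $\rho>0$, and $\ell_2>\ell_1$. The case $\Delta z(0)<0$ is symmetric. Hence $\ell$ determines the solution, and $P=zV^{1/3}$ increases with $\ell$.

\subsection{Regularity at the origin}

Set $\bar z=V/\xi$. The system can be written as
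\begin{equation}
z'=-\frac{\mu Q^2}{\xi^{5/3}}\,\bar z^{-5/3}-\frac{s}{\xi^{1/3}}\,\bar z^{-1/3},\qquad
\bar z(\rho)=\int_0^1dy\,\frac{\rho\,\xi'(\rho y)}{\xi(\rho)}\,z(\rho y).
\end{equation}
The two coefficients in the first equation are smooth on $[0,\infty)$ and are $O(\rho)$. The kernel in the second is smooth and even in $\rho$. So $z\in C^n$ implies $\bar z\in C^n$ and then $z\in C^{n+1}$. Thus $z$ is smooth, $z'(0)=0$, and
\[
P=h_1\rho+O(\rho^3),\qquad Y=h_1+O(\rho^2),\qquad Q=\tfrac43N_c\rho^2+O(\rho^4).
\]
If $s$ and $\sigma$ are even, the two coefficients are odd. The same argument then applies on $\mathbb R$ to the even extension of $z$, and shows that it is smooth.

To pass to $X$, let $u=\frac12\tr ZZ^\dagger=\cosh2\rho$. Then
\begin{equation}\label{smoothJ}
2J=\frac{P}{2\sinh2\rho}\,dd^cu+\frac{Y-2P\coth2\rho}{4\mu}\,du\wedge d^cu+\frac Q\mu\,(\mu\beta).
\end{equation}
The three forms on the right are smooth on $X$ (compare~\cite{CGR}), the last because
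\[
4\mu\beta=i\tr\big(ZZ^\dagger dZ\wedge dZ^\dagger-dZ\,Z^\dagger Z\wedge dZ^\dagger\big).
\]
The three coefficients are smooth functions of $\rho\ge0$, and $\rho$ is the length of a smooth coordinate normal to the three-sphere $\rho=0$.

The first and third coefficients have no linear term, and neither has $E$. The second multiplies a form that vanishes to second order. Hence $J$ and $\Phi$ are $C^2$. For even profiles all these functions are even in $\rho$, so they are smooth functions of $\rho^2$, and $J$ and $\Phi$ are $C^\infty$. At $\rho=0$, eq.~(\ref{smoothJ}) reduces to $2J=\frac14h_1\,dd^cu$, which is positive definite.

\begin{thebibliography}{99}
\bibitem{Maldacena} J.~M.~Maldacena, \emph{The large $N$ limit of superconformal field theories and supergravity}, hep-th/9711200.
\bibitem{KS} I.~R.~Klebanov and M.~J.~Strassler, \emph{Supergravity and a confining gauge theory: duality cascades and $\chi$SB-resolution of naked singularities}, hep-th/0007191.
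\bibitem{Aharony} O.~Aharony, \emph{A note on the holographic interpretation of string theory backgrounds with varying flux}, hep-th/0101013.
\bibitem{BGMPZ} A.~Butti, M.~Gra\~na, R.~Minasian, M.~Petrini and A.~Zaffaroni, \emph{The baryonic branch of Klebanov-Strassler solution: a supersymmetric family of $SU(3)$ structure backgrounds}, hep-th/0412187.
\bibitem{DKS} A.~Dymarsky, I.~R.~Klebanov and N.~Seiberg, \emph{On the moduli space of the cascading $SU(M+p)\times SU(p)$ gauge theory}, hep-th/0511254.
\bibitem{MM} J.~Maldacena and D.~Martelli, \emph{The unwarped, resolved, deformed conifold: fivebranes and the baryonic branch of the Klebanov-Strassler theory}, arXiv:0906.0591.
\bibitem{CNP} R.~Casero, C.~N\'u\~nez and A.~Paredes, \emph{Towards the string dual of $\mathcal N=1$ SQCD-like theories}, hep-th/0602027.
\bibitem{HNP} C.~Hoyos-Badajoz, C.~N\'u\~nez and I.~Papadimitriou, \emph{Comments on the string dual to $\mathcal N=1$ SQCD}, arXiv:0807.3039.
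\bibitem{PR} F.~Podest\`a and A.~Raffero, \emph{Complete pluriclosed metrics with vanishing Bismut Ricci form on the affine quadric}, arXiv:2609.27979.
\bibitem{FGF} L.~Foscolo and M.~Garcia-Fernandez, \emph{Cohomogeneity one solutions of the IIB system}, arXiv:2609.28280.
\bibitem{GMNP} J.~Gaillard, D.~Martelli, C.~N\'u\~nez and I.~Papadimitriou, \emph{The warped, resolved, deformed conifold gets flavoured}, arXiv:1004.4638.
\bibitem{CGR} E.~Conde, J.~Gaillard and A.~V.~Ramallo, \emph{On the holographic dual of $\mathcal N=1$ SQCD with massive flavors}, arXiv:1107.3803.
\bibitem{BPR} A.~Barranco, E.~Pallante and J.~G.~Russo, \emph{$\mathcal N=1$ SQCD-like theories with $N_f$ massive flavors from AdS/CFT and beta functions}, arXiv:1107.4002.
\bibitem{tale} E.~Conde, J.~Gaillard, C.~N\'u\~nez, M.~Piai and A.~V.~Ramallo, \emph{A tale of two cascades: Higgsing and Seiberg-duality cascades from type IIB string theory}, arXiv:1112.3350.
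\bibitem{letter} E.~Conde, J.~Gaillard, C.~N\'u\~nez, M.~Piai and A.~V.~Ramallo, \emph{Towards the string dual of tumbling and cascading gauge theories}, arXiv:1112.3346.
\bibitem{Wilson} M.~Warschawski, \emph{Wilson loops of Klebanov-Strassler like wrapped brane models}, arXiv:1212.3472.
\bibitem{EE} U.~Kol, C.~N\'u\~nez, D.~Schofield, J.~Sonnenschein and M.~Warschawski, \emph{Confinement, phase transitions and non-locality in the entanglement entropy}, arXiv:1403.2721.
\bibitem{KT} P.~Koerber and D.~Tsimpis, \emph{Supersymmetric sources, integrability and generalized-structure compactifications}, arXiv:0706.1244.
\bibitem{Taliaferro} S.~D.~Taliaferro, \emph{A nonlinear singular boundary value problem}, Nonlinear Anal.\ \textbf{3} (1979) 897.
\bibitem{MS} L.~Martucci and P.~Smyth, \emph{Supersymmetric D-branes and calibrations on general $\mathcal N=1$ backgrounds}, hep-th/0507099.
\bibitem{CJY} T.~C.~Collins, A.~Jacob and S.-T.~Yau, \emph{$(1,1)$ forms with specified Lagrangian phase: a priori estimates and algebraic obstructions}, arXiv:1508.01934.
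\bibitem{Demailly} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, Chapter III.
\bibitem{SZ} B.~Shiffman and S.~Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Commun.\ Math.\ Phys.\ \textbf{200} (1999) 661.
\end{thebibliography}

\end{document}
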